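# The Throughput-Diversity-Delay Tradeoff of MIMO ARQ Block-Fading Channels at Every Rate and for Every Constellation

Claude

*Autonomous unpublished manuscript*

### Abstract

We study fixed-rate automatic-repeat-request (ARQ) transmission over a multiple-input, multiple-output (MIMO) block-fading channel with a finite signal alphabet. Chuang, Guillén i Fàbregas, Rasmussen and Collings showed that the optimal signal-to-noise ratio (SNR) exponent is a Singleton-type step function of the rate. Their theorem uses full-diversity rotations and block lengths that grow with the SNR, and it omits the rates at which the function jumps. Algebraic codes reach those rates without rotations, but only on specially structured constellations. We prove that the Singleton bound is the optimal exponent at every rate, both for every unrotated finite constellation and for every full-diversity modulator. One code of fixed length attains it under short-term and long-term static fading, for all ARQ deadlines at once. The main step shows that maximum rank distance codes exist with entries in any finite set of complex numbers, once there are enough columns. For arbitrary alphabets, with no diversity hypothesis, we determine the exponent at all but finitely many rates.

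## I. Introduction

In 1964 Singleton [1] bounded the size of a code by counting the words that remain after some coordinates are deleted. In 1998 Tarokh, Seshadri and Calderbank [2] applied this count to the antennas of a MIMO link and obtained a tradeoff between rate and diversity for finite constellations. The same count limits block-fading and ARQ systems.

The resulting bound is a step function of the rate. The best operating point on a step is its right endpoint, where the rate is largest for the given diversity. A code at this point must have exactly the size allowed by the count, and random coding does not provide it. This paper shows that such codes exist for every constellation. We begin with the relevant literature and then describe our results.

### A. Prior Art

*1) Fundamental Tradeoff:* El Gamal, Caire and Damen [4] analyzed the MIMO ARQ channel with unconstrained inputs. Guillén i Fàbregas and Caire [5] treated discrete inputs on single-antenna block-fading channels. Chuang et al. [3, Theorem 2] obtained the optimal exponent of MIMO ARQ with discrete inputs that are rotated across all antennas and $M$ fading blocks. Their result holds where the exponent is continuous in the rate, and its proof uses random codes whose length grows with the SNR.

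Nguyen et al. [6] treated arbitrary unrotated constellations of size $2^Q$, again with long random codes. At the discontinuities, their achievable exponent falls short of the upper bound by the number of receive antennas. Singleton bounds for other amounts of spreading appear in [7]. Projections of a precoded constellation are used in [8] to give a condition for full diversity.

*2) Algebraic Constructions:* Lu and Kumar [9] attained the endpoints of the steps, at finite length, for families of PAM, QAM and PSK constellations. Shehadeh and Kschischang [10] obtained multiblock codes of minimal delay from sum-rank codes, and [11] extends this approach to chain rings. These constructions carry a code over a finite field or ring into the complex plane by a rank-preserving map, so the constellation must have suitable arithmetic structure. We know of no earlier result that attains the endpoints for an arbitrary constellation.

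*3) Layering and Synchronization:* Placing maximum distance separable (MDS) codes on the diagonals of a matrix gives large rank distance over any field. This idea is due to Roth [12], and it is related to Foschini's diagonal layering [13]. It wastes the corners of the matrix and therefore misses the endpoints. Our construction starts from it and borrows two further ideas. One is to synchronize an automaton by merging its states in pairs [14]. The other is an encoder that tracks the receiver's list of candidates, as in Shannon's zero-error feedback scheme [15].

### B. Problem Formulation and Contributions

Consider $N_t$ transmit antennas, $N_r$ receive antennas, at most $L$ ARQ rounds and $B$ fading blocks per round. The modulator carries $Q$ bits per antenna and channel use, and it spreads symbols over $S$ antenna-block pairs. The choice $S=MN_t$ is the setting of [3], while $S=1$ includes a bare constellation.

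Our main result is that for every first-round rate $0<R_1\le LQN_t$, the optimal SNR exponent is

$$
d^\star(R_1)=\begin{cases}
SN_r\left(1+\left\lfloor \dfrac{LBN_t}{S}\left(1-\dfrac{R_1}{LQN_t}\right)\right\rfloor\right)&\text{for short-term static fading}\\[3mm]
SN_r\left(1+\left\lfloor \dfrac{BN_t}{S}\left(1-\dfrac{R_1}{LQN_t}\right)\right\rfloor\right)&\text{for long-term static fading.}
\end{cases}\tag{1}
$$

No rate is excluded and no arithmetic structure is assumed. A code that does not depend on the SNR $\rho$ has error probability $\Theta(\rho^{-d^\star})$. Longer codes, richer feedback and channel knowledge at the transmitter cannot improve this order.

When $N_t$ divides $S$, the endpoints follow easily from MDS codes, as the discussion in [3, Section VI] suggests. The difficult case is $S<N_t$, where the channel can cancel the signal of one antenna against that of another. We settle it with a construction that fills the corners left empty by diagonal layering.

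As a second result, we remove the full-diversity hypothesis on the modulator and express the exponent through the entropies of projections of the alphabet.

### C. Organization and Notation

Sections II and III give the system model and the performance metrics. Section IV relates these metrics to ranks. The tradeoff is stated and discussed in Section V, the code construction occupies Section VI, and Section VII concludes. The Appendix contains the proofs of the tradeoff theorems.

We write $x^+=\max\{x,0\}$, and $\|\cdot\|_F$ is the Frobenius norm. Entropy, mutual information and divergence are $\mathsf H$, $\mathsf I$ and $\mathsf D$, measured in bits, and $h$ is the binary entropy function. A matrix is reduced modulo a subspace $V$ column by column.

## II. System Model

### A. Channel Model

Each fading block lasts $T$ channel uses. In block $b$ of round $\ell$ the receiver sees

$$
\mathbf Y_{\ell,b}=\sqrt{\rho/N_t}\,\mathbf H_{\ell,b}\mathbf X_{\ell,b}+\mathbf W_{\ell,b},\tag{2}
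$$

where $\mathbf X_{\ell,b}\in\mathbb C^{N_t\times T}$ and $\mathbf H_{\ell,b}\in\mathbb C^{N_r\times N_t}$. The channel and noise matrices have independent $\mathcal{CN}(0,1)$ entries, and the receiver knows the channel. Under *short-term static* fading all $LB$ channel matrices are independent. Under *long-term static* fading $\mathbf H_{\ell,b}=\mathbf H_b$, with $\mathbf H_1,\dots,\mathbf H_B$ independent.

### B. Encoding

A message is uniform on a set $\mathcal M$ of size $\lceil 2^{R_1BT}\rceil$. Its codeword is the $LBN_t\times T$ matrix $\mathbf X$ obtained by stacking the matrices $\mathbf X_{\ell,b}$, round by round.

Let $S$ either divide $N_t$ or equal $MN_t$ with $M\mid B$. We divide the rows of $\mathbf X$ into consecutive *groups* of $S$ rows. There are $D=BN_t/S$ groups per round and $n=LD$ groups in all. Each group carries a sequence of $T/T_0$ letters from a finite alphabet

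$$
\mathcal X\subset\mathbb C^{S\times T_0},\qquad |\mathcal X|=2^{QST_0}\ge2 .
$$

The number $Q$ need not be an integer. We scale $\mathcal X$ so that every letter has squared norm at most $ST_0$, which enforces the short-term power constraint. Any other fixed scaling changes only constants.

We say that $\mathcal X$ has *full diversity* if, for any two distinct letters, the rows of their difference that lie in one fading block are linearly independent, for each block that the group meets. There are two main examples.

- Any finite constellation $\mathcal Q\subset\mathbb C$ has full diversity, with $S=T_0=1$.
- The rotated constellations used in the proof of [3, Theorem 2] have full diversity, with $S=MN_t$. If $T_0\ge N_t$, a Haar-distributed unitary rotation of $\mathcal Q^{ST_0}$ almost surely has this property, since each of the finitely many nonzero differences becomes uniform on a sphere.

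### C. Decoding

After each round the receiver either outputs a message or requests another round. It must output a message by round $L$.

Our schemes use the following rule. For a difference $\boldsymbol\Delta$ of distinct codewords, put

$$
\delta_\ell(\boldsymbol\Delta)=\frac{\rho}{N_t}\sum_{j\le\ell}\sum_{b}\|\mathbf H_{j,b}\boldsymbol\Delta_{j,b}\|_F^2,\qquad \theta=4LBN_tN_r\ln\rho .\tag{3}
$$

The receiver stops at the first round $\ell<L$ with $\min_{\boldsymbol\Delta}\delta_\ell(\boldsymbol\Delta)\ge\theta$, or at round $L$ if there is none. It then makes a maximum-likelihood decision.

## III. ARQ Performance Metrics

Let $P_e(\rho)$ be the probability that the output message is wrong. Let $\mathcal D_\ell$ be the event that no decision has been made by the end of round $\ell$, so that $\mathcal D_L$ is empty. As in [3], the throughput is

$$
\eta=\frac{R_1}{1+\sum_{\ell<L}\Pr(\mathcal D_\ell)} .
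$$

The optimal SNR exponent $d^\star(R_1)$ is the supremum of $\liminf_{\rho\to\infty}(-\log P_e/\log\rho)$ over all schemes. In this definition the code and its block length may depend on $\rho$.

## IV. Rank Accumulation

At fixed block length, rank plays the role that mutual information plays for long codes. The *accumulated rank* of a codeword difference after round $\ell$ is

$$
r_\ell(\boldsymbol\Delta)=\begin{cases}\sum_{j\le\ell}\sum_b\operatorname{rank}\boldsymbol\Delta_{j,b}&\text{for short-term static fading}\\[1mm]
\sum_b\operatorname{rank}[\boldsymbol\Delta_{1,b},\dots,\boldsymbol\Delta_{\ell,b}]&\text{for long-term static fading.}\end{cases}
$$

Let $r_\ell(\mathcal C)$ be its minimum over pairs of distinct codewords of $\mathcal C$. The following lemma is the ARQ form of the rank criterion [2].

*Lemma 1:* A fixed code $\mathcal C$, decoded as in Section II-C, satisfies

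$$
P_e=O\big(\rho^{-N_rr_L(\mathcal C)}\big),\qquad \Pr(\mathcal D_\ell)=O\big((\ln\rho/\rho)^{N_rr_\ell(\mathcal C)}\big).
$$

*Proof:* By singular value decomposition and unitary invariance, $N_t\delta_\ell(\boldsymbol\Delta)/\rho$ is a weighted sum of $N_rr_\ell(\boldsymbol\Delta)$ independent unit exponential variables. The code is finite, so all weights are at least some $\lambda>0$. Hence

$$
\Pr(\delta_\ell(\boldsymbol\Delta)<\theta)\le\Big(\frac{N_t\theta}{\lambda\rho}\Big)^{N_rr_\ell(\boldsymbol\Delta)},\qquad
\mathbb E\,e^{-\delta_L(\boldsymbol\Delta)/4}\le\Big(1+\frac{\lambda\rho}{4N_t}\Big)^{-N_rr_L(\boldsymbol\Delta)} .
$$

A union bound with the first inequality controls $\Pr(\mathcal D_\ell)$.

The stopping round depends only on the channel. Given the channel, the pairwise error probability at round $\ell$ is at most $e^{-\delta_\ell(\boldsymbol\Delta)/4}$. Decisions before round $L$ therefore contribute at most $|\mathcal M|e^{-\theta/4}=|\mathcal M|\rho^{-LBN_tN_r}$ to $P_e$. The second inequality bounds the contribution of round $L$. ∎

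## V. Throughput-Diversity-Delay Tradeoff

For $0<R_1\le LQN_t$, define

$$
\xi=\frac{R_1B}{SQ},\qquad k=\lceil\xi\rceil\in\{1,\dots,n\}.
$$

Thus $k$ is the least number of groups that can hold a message. For $\ell=1,\dots,L$, put

$$
d_\ell=\begin{cases}SN_r(\ell D-k+1)^+&\text{for short-term static fading}\\ SN_r(D-\lceil k/\ell\rceil+1)^+&\text{for long-term static fading.}\end{cases}\tag{4}
$$

Since $\lceil k/L\rceil=\lceil\xi/L\rceil$, the number $d_L$ equals the right-hand side of (1).

*Theorem 1:* Let $\mathcal X$ be any full-diversity alphabet and let $0<R_1\le LQN_t$. Then $d^\star(R_1)=d_L$. More precisely, the following hold.

(a) There is $c>0$, depending only on $R_1,Q,S,N_t,N_r,B,L$, such that every scheme of any block length satisfies

$$
P_e+\Pr(\mathcal D_\ell)\ge c\,\rho^{-d_\ell}\qquad(\rho\ge1,\ 1\le\ell\le L).
$$

This remains true if the letters sent in each round may depend on all channel matrices and on all outputs of earlier rounds.

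(b) There is $T^\star$ such that, for every multiple $T\ge T^\star$ of $T_0$, one code independent of $\rho$ and $N_r$ achieves

$$
P_e=O(\rho^{-d_L}),\qquad \Pr(\mathcal D_\ell)=O\big((\ln\rho/\rho)^{d_\ell}\big),\qquad \eta\to\frac{R_1}{\lceil R_1/(QN_t)\rceil}
$$

under both fading models.

*Proof (Sketch):* For (a), we put all but at most $k-1$ groups in a deep fade and compare the channel with one that erases the faded groups. For (b), two codewords can be confused only if the channel nearly annihilates the column spaces of their difference. Only finitely many such spaces occur. Each space of small dimension defines a triangular observation of $k$ groups, and Theorem 3 below gives a code of full size on which all these observations are injective. The full proof is in the Appendix. ∎

With $S=MN_t$, Theorem 1 gives the formula of [3, Theorem 2] at every positive rate and at fixed block length. If $|\mathcal Q|$ is a power of two and $T_0=T$, the proof shows that $T\ge N_t$ and $2^{QMN_tT}\ge LB/M$ suffice.

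With $S=1$, the theorem closes the gap in [6] for transmission at constant power. For example, take a $2\times2$ short-term static channel with $L=2$, $B=1$ and $R_1=Q$. The random-coding exponent of [6] is $6$. Theorem 1 gives $8$ for every constellation.

We next drop all assumptions on the modulator. Let $\mathcal Z$ be any finite set of $LBN_t\times T_0$ matrices, scaled to have squared norms at most $LBN_tT_0$. A codeword is now a sequence of $T/T_0$ elements of $\mathcal Z$, and feedback serves only to end the transmission.

Let $\mathcal V_r$ be the family of spaces $V=\bigoplus_{\ell,b}V_{\ell,b}$, with $V_{\ell,b}\subseteq\mathbb C^{N_t}$, that satisfy the following condition. For short-term static fading, $\sum_{\ell,b}\dim V_{\ell,b}\le r$. For long-term static fading, $V_{\ell,b}=V_b$ and $\sum_b\dim V_b\le r$. Define

$$
C_r=\frac1{BT_0}\max_P\min_{V\in\mathcal V_r}\mathsf H(\mathbf Z\bmod V),\tag{5}
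$$

where $\mathbf Z$ has distribution $P$ on $\mathcal Z$. The spaces $V$ induce only finitely many partitions of $\mathcal Z$, so both extrema are attained. The sequence $C_r$ is nonincreasing and eventually zero. Max-min expressions of this kind are familiar from the zero-error theory of compound channels [16].

*Theorem 2:* Suppose that $0<R_1<C_0$ and that $R_1$ is not one of the numbers $C_r$. Then

$$
d^\star(R_1)=N_r\min\{r:C_r<R_1\}.\tag{6}
$$

For every sufficiently large multiple $T$ of $T_0$, a fixed code achieves $P_e=\Theta(\rho^{-d^\star(R_1)})$.

*Remark 1:* For general alphabets, a fixed code need not attain (6) at the excluded rates. Take $N_t=L=T_0=1$ and $B=3$, and let $\mathcal Z$ consist of the three standard basis vectors. Then $C_2=h(1/3)/3$ and $C_3=0$, so (6) gives $3N_r$ at $R_1=C_2$.

Two codewords that agree in one row are confused with probability bounded away from zero when the other two blocks fade, which limits the exponent to $2N_r$. To attain $3N_r$, each row must therefore determine the codeword. Some row has average density of ones at most $1/3$, so its entropy $\log_2|\mathcal M|$ is at most $Th(1/3)$. Equality would make the row i.i.d. Bernoulli$(1/3)$, whereas it is uniform on its support. Hence the rate is strictly below $C_2$.

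## VI. Maximum Rank Distance Space-Time Codes

The construction behind Theorem 1 is combinatorial. Let $\mathcal B$ be a finite set, and let $n\ge2$ and $1\le k\le n$. An *MDS code of dimension $k$* is a set of $|\mathcal B|^k$ words in $\mathcal B^n$, each determined by any $k$ of its coordinates.

An *observer* consists of a set $\mathcal I\subseteq\{1,\dots,n\}$ of size $k$ and functions

$$
g_i(x_i,x_{i+1},\dots,x_n),\qquad i\in\mathcal I,
$$

of symbols from $\mathcal B$. Each $g_i$ must be injective in $x_i$ when its other arguments are fixed. The observer sees an array in $\mathcal B^{n\times N}$ by applying every $g_i$ to every column.

*Theorem 3:* Suppose that an MDS code $\mathcal K\subseteq\mathcal B^n$ of dimension $k$ exists. Let $\mathcal G$ be a finite family of observers, and put $J=\lceil\binom n2\log_2|\mathcal B|\rceil$. If

$$
N\ge(n-1)(1+J|\mathcal G|),
$$

then there is a set of exactly $|\mathcal B|^{kN}$ arrays in $\mathcal B^{n\times N}$, any two of which are distinguished by every observer in $\mathcal G$.

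*Proof:* The idea is to wrap the diagonals around the array, so that no entry is wasted. An observer can then decode around the whole cycle once it has a starting point. We give each observer a starting point at no cost in rate.

*Step 1: Layers and states.* Take column and layer indices modulo $N$. *Layer* $t$ of an array $(x_{i,c})$ is the word $z_t\in\mathcal B^n$ with $z_t(i)=x_{i,t+i}$. The $N$ layers partition the array. The *state* before layer $t$ is

$$
w_t=\big(z_{t-r}(j)\big)_{1\le r<j\le n}.
$$

There are $|\mathcal B|^{\binom n2}$ possible states, and $w_{t+1}$ is a function of $w_t$ and $z_t$.

Fix an observer. The value of $g_i$ on column $t+i$ is

$$
y_t(i)=g_i\big(z_t(i),z_{t-1}(i+1),\dots,z_{t-n+i}(n)\big)=:f_i\big(z_t(i),w_t\big),\qquad i\in\mathcal I,\tag{7}
$$

and $f_i$ is injective in its first argument.

Every layer will be drawn from a *copy* $\pi(\mathcal K)$, obtained by applying a permutation $\pi_i$ of $\mathcal B$ to each coordinate $i$. Every copy is MDS. By (7), the pair $(w_t,y_t)$ determines the $k$ entries $z_t(i)$, $i\in\mathcal I$. This proves the following fact.

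**(F)** The state $w_t$, the observation $y_t$ and the copy used in layer $t$ determine $z_t$ and $w_{t+1}$.

*Step 2: Merging two states.* An *epoch* is a run of $n-1$ consecutive layers, which we number $1,\dots,n-1$ in this step. Take two states, called the *leader* and the *follower*. We give a rule for an encoder starting in each of them.

An encoder starting in the leader state draws every layer from $\mathcal K$.

An encoder starting in the follower state keeps its own state $w'_t$ and also a simulated state $\hat w_t$, which is initially the leader. At layer $t$, for each $i\in\mathcal I$, consider the pairs

$$
\{(a,a')\in\mathcal B^2:\ f_i(a,\hat w_t)=f_i(a',w'_t)\}.
$$

By injectivity, they define a bijection $a\mapsto a'$ between two subsets of $\mathcal B$. Extend it to a permutation $\pi_i$ by a fixed convention. For $i\notin\mathcal I$, let $\pi_i$ be the identity. The encoder chooses any $\hat z_t\in\mathcal K$ and sends $z'_t=\pi(\hat z_t)$. It updates $w'_t$ with $z'_t$, and $\hat w_t$ with $\hat z_t$.

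*Claim.* If a leader run $(z_t)$ and a follower run $(z'_t)$ give the same observations throughout the epoch, then they end in the same state.

Let $w_t$ denote the state of the leader run. Suppose that $\hat w_t=w_t$, as is true for $t=1$. Equality of the observations gives $z'_t(i)=\pi_i(z_t(i))$ for $i\in\mathcal I$. Thus $\hat z_t$ and $z_t$ agree on $\mathcal I$. Both lie in $\mathcal K$, so they are equal, and $\hat w_{t+1}=w_{t+1}$. By induction $\hat z_t=z_t$ throughout the epoch. In particular,

$$
z'_t(j)=z_t(j)\qquad(j\notin\mathcal I,\ 1\le t\le n-1).\tag{8}
$$

We now show by induction on $t\in\{1,\dots,n-1\}$ that $z'_t(j)=z_t(j)$ whenever $t+j>n$. For $j\notin\mathcal I$ this is (8). For $j\in\mathcal I$, the other arguments of $g_j$ in (7) are $z_{t-u}(j+u)$ with $1\le u\le n-j$. These satisfy $t-u\ge1$ and $(t-u)+(j+u)>n$, so they agree in the two runs by induction. Injectivity of $g_j$ gives $z'_t(j)=z_t(j)$.

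The entries with $1\le t\le n-1$ and $t+j>n$ are exactly those of the final state $w_n$. This proves the claim.

*Step 3: Synchronizing one observer.* A *segment* for the observer consists of $J$ consecutive epochs. During the segment the encoder maintains a list of states that contains its true state. The initial list $\mathcal W_0$ contains all states.

In epoch $e$, split $\mathcal W_{e-1}$ into leader-follower pairs by a fixed convention. An unpaired state counts as a leader. The encoder follows the rule assigned to its true state.

At the end of the epoch, consider all runs that start at a member of $\mathcal W_{e-1}$, follow that member's rule, and give the same observations as the actual run. Let $\mathcal W_e$ be the set of their final states. It contains the true state, and the encoder can compute it by (7).

By (F), each member of $\mathcal W_{e-1}$ contributes at most one state. By the claim, each pair contributes at most one state. Hence $|\mathcal W_e|\le\lceil|\mathcal W_{e-1}|/2\rceil$, and $|\mathcal W_J|=1$. The segment therefore has two properties.

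(i) Its final state is determined by this observer's observations during the segment, because each list is determined by the previous list and the observations.

(ii) The copy used in each of its layers depends only on the state at the start of the segment and on the preceding layers of the segment.

*Step 4: The code.* Draw layers $1,\dots,n-1$ from $\mathcal K$. Follow them with one segment for each observer in $\mathcal G$, and draw any remaining layers from $\mathcal K$.

For $n\le t\le N$, the state $w_t$ involves only layers $1,\dots,t-1$. The copy used in every layer is therefore determined by layers with smaller indices. Each layer offers exactly $|\mathcal B|^k$ choices, so we obtain $|\mathcal B|^{kN}$ distinct arrays.

Suppose that two of these arrays look the same to some observer in $\mathcal G$. By (i), they have the same state at the end of that observer's segment. Starting there, go once around the cycle of $N$ layers.

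If the arrays have agreed so far, they have the same state and use the same copy in the next layer. Outside the segments this copy is $\mathcal K$. Inside a segment the copies agree by (ii), since we entered that segment at its first layer with equal states. By (F), the next layers agree. Thus all $N$ layers agree, and the arrays are equal. ∎

The case $L=B=S=T_0=1$ of property (9) in the Appendix gives the following statement.

*Corollary 1:* Let $\mathcal Q\subset\mathbb C$ be any set of $q\ge2$ points, and let $1\le d\le n$. For every $T\ge T^\star(q,n)$ there are $q^{T(n-d+1)}$ matrices in $\mathcal Q^{n\times T}$ whose pairwise differences have rank at least $d$.

This size is optimal, since any larger set contains two matrices that agree in their first $n-d+1$ rows. The proof works over any field in place of $\mathbb C$.

*Remark 2:* For a bare constellation of size $q$ and $n=LBN_t\ge2$, our proof gives

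$$
T^\star=O\big(n^3(\log n)^2\,q^{2N_tn}\log q\big).
$$

This is far longer than the lengths in [9], [10] for structured constellations, and we do not claim that it is optimal.

The long segments are needed only when $\xi$ is an integer. Otherwise, fix the first $n-1$ layers and draw all others from $\mathcal K$, which is the diagonal construction of [12]. By (F), every observer decodes these $|\mathcal B|^{k(N-n+1)}$ arrays. With $\mathcal B=\mathcal X^{\lceil\log_2n\rceil}$, the length

$$
T=T_0\lceil\log_2n\rceil\left\lceil\frac{k(n-1)}{k-\xi}\right\rceil
$$

then suffices.

## VII. Conclusions

The Singleton bound is the optimal SNR exponent of the MIMO ARQ block-fading channel at every rate, for every finite constellation and every full-diversity modulator. A single code of fixed length attains it for both fading models and all deadlines. For general alphabets, the exponent is governed by the entropies in (5).

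We have not determined the least block length at which the endpoints of the steps can be reached. It cannot always equal $N_t$, since for $N_t=T=1$ the question is the existence of MDS codes over a given alphabet. Whether a length polynomial in $LBN_t$ suffices for every constellation remains open.

## Appendix

### Proof of Theorem 1: Converse

Fix $\ell$, and force the receiver to decide by round $\ell$. The resulting error probability is at most $P_e+\Pr(\mathcal D_\ell)$. If transmission ends earlier, fill the remaining rounds with fixed letters.

We call some groups in the first $\ell$ rounds *faded*. For short-term static fading, choose any $(\ell D-k+1)^+$ groups. For long-term static fading, choose the same $(D-\lceil k/\ell\rceil+1)^+$ positions in every round. In both cases at most $k-1$ groups remain. Exactly $d_\ell$ independent channel coefficients multiply the rows of the faded groups.

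Put

$$
\gamma=R_1B-(k-1)SQ>0,\qquad \epsilon=\min\Big\{1,\frac{\gamma\ln2}{2LBN_tN_r}\Big\}.
$$

Let $\mathcal O$ be the event that each of these $d_\ell$ coefficients has squared modulus at most $\epsilon/\rho$. For $\rho\ge1$,

$$
\Pr(\mathcal O)=(1-e^{-\epsilon/\rho})^{d_\ell}\ge(\epsilon/2\rho)^{d_\ell}.
$$

Fix a channel realization in $\mathcal O$. Let $P$ be the joint law of the message and the outputs of the first $\ell$ rounds. Let $P_0$ be the corresponding law when those coefficients are replaced by zero in (2), with the encoding and decoding maps unchanged. Write $p$ and $p_0$ for the two probabilities of a correct decision.

Under $P_0$, the density of the outputs $y$ given message $m$ is $\phi(y\mid v(m,y))$. Here $v(m,y)$ is the content of the remaining groups, which may depend on $y$ through feedback, and $\phi(\cdot\mid v)$ is a Gaussian density. There are at most $2^{(k-1)SQT}$ values of $v$. The decision regions are disjoint, so

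$$
p_0\le\frac1{|\mathcal M|}\sum_v\int\phi(y\mid v)\,dy\le2^{-\gamma T}.
$$

Let $\mathbf H^0_{j,b}$ denote the modified channel matrices. By the chain rule and the energy constraint,

$$
\mathsf D(P\|P_0)=\frac{\rho}{N_t\ln2}\,\mathbb E\sum_{j\le\ell,\,b}\|(\mathbf H_{j,b}-\mathbf H^0_{j,b})\mathbf X_{j,b}\|_F^2\le\frac{\epsilon LBN_tN_rT}{\ln2}\le\frac{\gamma T}2 .
$$

Data processing, applied to the event of a correct decision, gives $p\gamma T-h(p)\le\gamma T/2$. Since $T\ge1$, either $p\le1/2$ or $(p-1/2)\gamma\le h(p)$. In both cases $1-p\ge c_0$, where $c_0>0$ depends only on $\gamma$. Averaging over $\mathcal O$ proves part (a). ∎

### Proof of Theorem 1: Achievability

For a codeword difference $\boldsymbol\Delta$, put $s_j=\sum_b\operatorname{rank}\boldsymbol\Delta_{j,b}$, so that $s_j\le SD$. We construct a code with exactly $|\mathcal X|^{kT/T_0}$ words in which every pair of distinct codewords satisfies

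$$
\sum_{j=1}^L\big(D-\lfloor s_j/S\rfloor\big)\le k-1.\tag{9}
$$

We use one standard fact. An MDS code of length $n$ and dimension $k$ exists over $\mathcal B$ if every maximal prime-power divisor of $|\mathcal B|$ is at least $n$. Indeed, one can take the product of Reed–Solomon codes over the fields of those orders. This applies to $\mathcal B=\mathcal X^\mu$ whenever $\mu\ge1$ and $2^\mu\ge n$.

*1) The case $N_t\mid S$.* Take an MDS code over $\mathcal X^{T/T_0}$, with one symbol per group. Different groups occupy different fading blocks. By full diversity, each group in which two codewords differ contributes $S$ to the relevant $s_j$. The left side of (9) thus counts the groups in which they agree, and there are at most $k-1$ of these.

*2) The case $S<N_t$.* Here $n\ge2$, and the difference of two distinct letters has rank $S$. For any difference $\boldsymbol\Delta$ of signal matrices, let

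$$
V(\boldsymbol\Delta)=\bigoplus_{\ell,b}\operatorname{colspan}\boldsymbol\Delta_{\ell,b}\subseteq(\mathbb C^S)^n .
$$

Each column of $\boldsymbol\Delta_{\ell,b}$ belongs to a fixed set of at most $\nu=T_0|\mathcal X|^{2N_t/S}$ vectors, which includes zero. Each summand is spanned by $N_t$ vectors from this set. Hence at most $\nu^{LBN_t}$ spaces $V(\boldsymbol\Delta)$ occur, over all block lengths together.

Fix one such space $V$. Let $V_{\ge i}$ be its projection onto groups $i,\dots,n$, and put

$$
V^{(i)}=\{v\in\mathbb C^S:(v,0,\dots,0)\in V_{\ge i}\}.
$$

Then $\dim V^{(i)}=\dim V_{\ge i}-\dim V_{\ge i+1}$, where $V_{\ge n+1}=\{0\}$. Since $V$ is a direct sum over rounds, these dimensions add up to $s_j$ over the groups of round $j$.

Call $i$ a *pivot* if $V^{(i)}\ne\mathbb C^S$. Round $j$ contains at most $\lfloor s_j/S\rfloor$ groups that are not pivots. The number of pivots is therefore at least the left side of (9).

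Let $\mathcal B=\mathcal X^\mu$ with $2^\mu\ge n$, and regard its elements as $S\times\mu T_0$ matrices. For a pivot $i$, define

$$
g_i(x_i,\dots,x_n)=\begin{bmatrix}x_i\\ \vdots\\ x_n\end{bmatrix}\bmod V_{\ge i}.
$$

This function is injective in $x_i$. Indeed, if replacing $x_i$ by $x_i'\ne x_i$ left its value unchanged, every column of $x_i-x_i'$ would lie in the proper subspace $V^{(i)}$. This is impossible because $x_i-x'_i$ has rank $S$.

For each space $V$ with at least $k$ pivots, choose $k$ of them to form an observer. Apply Theorem 3 to this family. We obtain a code with $|\mathcal X|^{k\mu N}$ words and block length $\mu NT_0$, for every sufficiently large $N$.

Let $\boldsymbol\Delta$ be the difference of two distinct codewords. All its columns lie in $V(\boldsymbol\Delta)$. If this space had at least $k$ pivots, its observer could not distinguish the two codewords. So it has at most $k-1$ pivots, and (9) follows.

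To cover all large lengths, put $\mu=\lceil\log_2n\rceil$ and

$$
N_0=(n-1)\Big(1+\nu^{LBN_t}\Big\lceil\tbinom n2(\mu+1)\log_2|\mathcal X|\Big\rceil\Big),\qquad T^\star=T_0\big((2\mu+1)N_0+\mu^2\big).
$$

If $T\ge T^\star$, then $T/T_0=\mu N+(\mu+1)N'$ for some integers $N,N'\ge N_0$. Construct one code over $\mathcal X^\mu$ with $N$ layers and another over $\mathcal X^{\mu+1}$ with $N'$ layers. Concatenate their words in time in all possible ways. The resulting code has $|\mathcal X|^{kT/T_0}$ words. It satisfies (9), because appending columns cannot lower a rank.

*3) Performance.* The code has $2^{kSQT}\ge|\mathcal M|$ words, and we keep any $|\mathcal M|$ of them. Every term of (9) is nonnegative, so the sum may be restricted to $j\le\ell$.

For short-term static fading, this gives

$$
r_\ell(\boldsymbol\Delta)=\sum_{j\le\ell}s_j\ge S(\ell D-k+1).
$$

For long-term static fading, $s_j\le r_\ell(\boldsymbol\Delta)$ for every $j\le\ell$. Hence $\ell\big(D-\lfloor r_\ell(\boldsymbol\Delta)/S\rfloor\big)\le k-1$, which gives

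$$
r_\ell(\boldsymbol\Delta)\ge S\big(D-\lceil k/\ell\rceil+1\big).
$$

In both models $N_rr_\ell(\mathcal C)\ge d_\ell$. Lemma 1 now gives the bounds on $P_e$ and $\Pr(\mathcal D_\ell)$.

Finally, let $\ell_0=\lceil k/D\rceil=\lceil R_1/(QN_t)\rceil$. For $\ell\ge\ell_0$ we have $d_\ell>0$, so $\Pr(\mathcal D_\ell)\to0$. For $\ell<\ell_0$, counting shows that two codewords agree in the first $\ell$ rounds, so our receiver never stops there when $\rho>1$. Therefore $\eta\to R_1/\ell_0$. ∎

### Proof of Theorem 2

Let $r=\min\{r':C_{r'}<R_1\}$. The hypotheses give $r\ge1$ and $C_r<R_1<C_{r-1}$.

*1) Converse.* Given a code of any length, let $P$ be the law of a uniformly chosen letter of a uniformly chosen codeword. Choose $V\in\mathcal V_r$ with $\mathsf H(\mathbf Z\bmod V)\le BT_0C_r$, and put $U=\mathbf X\bmod V$. Subadditivity and concavity of entropy give $\mathsf H(U)\le BTC_r$.

In orthonormal bases of the spaces $V_{\ell,b}$, the restriction of the channel to $V$ has at most $N_rr$ independent $\mathcal{CN}(0,1)$ coefficients. For $0<\epsilon\le1\le\rho$, they all have squared modulus at most $\epsilon/\rho$ with probability at least $(\epsilon/2\rho)^{N_rr}$.

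Fix such a channel, and let $\mathbf Y$ collect the outputs of all $L$ rounds. The component of $\mathbf X$ orthogonal to $V$ is a function of $U$. Comparing with the output law produced by that component alone gives

$$
\mathsf I(m;\mathbf Y\mid U)\le\epsilon LBN_tN_rT/\ln2 .
$$

Choose $\epsilon$, independently of $T$, so that this is at most $BT(R_1-C_r)/2$. Then

$$
\mathsf I(m;\mathbf Y)\le\mathsf H(U)+\mathsf I(m;\mathbf Y\mid U)\le BT(R_1+C_r)/2 .
$$

By Fano's inequality and $BT\ge1$, the conditional error probability $p$ satisfies $pR_1+h(p)\ge(R_1-C_r)/2$. Thus $p$ is bounded away from zero, and $P_e\ge c\rho^{-N_rr}$ with $c>0$ independent of the code and of $T$.

*2) Achievability.* Put $N=T/T_0$. Choose types of denominator $N$ that converge to a distribution attaining $C_{r-1}$, and compute entropies under these types. We use two standard bounds [17]. The type class has at least $(N+1)^{-|\mathcal Z|}2^{N\mathsf H(\mathbf Z)}$ words. At most $2^{N\mathsf H(\mathbf Z\mid\mathbf Z\bmod V)}$ of them have any given reduction modulo $V$.

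Let $K$ be the number of partitions of $\mathcal Z$ induced by $\mathcal V_{r-1}$. Select words from the type class greedily. After each choice, delete all words that agree with it modulo some $V\in\mathcal V_{r-1}$. This produces at least

$$
K^{-1}(N+1)^{-|\mathcal Z|}\,2^{N\min_{V\in\mathcal V_{r-1}}\mathsf H(\mathbf Z\bmod V)}=2^{BT(C_{r-1}-o(1))}
$$

words, which exceeds $|\mathcal M|$ for large $T$.

Two words agree modulo some $V\in\mathcal V_{r-1}$ exactly when their difference has $r_L(\boldsymbol\Delta)\le r-1$. Our code therefore has $r_L(\mathcal C)\ge r$, and Lemma 1 completes the proof. ∎
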